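\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\unif}{unif}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Convexity Governs the Gain of Nonlinear Transform Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlinear transforms are thought to outperform linear ones when a source
lies on a low-dimensional manifold with a high-dimensional span. We test
this belief against all linear transform codes, with arbitrary analysis
and synthesis vectors and separately entropy-coded coefficients, and find
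that its truth depends on convex geometry. If the manifold is in convex
position, linear codes are optimal up to a bounded number of bits,
however large the span. For the sawbridge, they asymptotically lose at
most $\log_2 e$ bits. If the manifold lies inside its convex hull, the
best linear code is worse than the optimum at high rates by exactly the
ratio of the two dimensions. For images of a disc with random contrast,
every linear code is exponentially suboptimal, and curvelets attain the
best exponent.
\end{abstract}

\section{Introduction}

A classical transform coder and a basic neural compressor have the same
structure. Each applies an analysis transform, quantizes and entropy-codes
the coefficients one at a time, and applies a synthesis
transform~\cite{NTC}. They differ in whether the transforms are linear.
It is natural to ask for which sources this difference matters, and by
how much.

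Wagner and Ball\'e~\cite{WB} proposed that it matters when the source
lies on a manifold whose dimension is much smaller than that of its span.
Their test case was the sawbridge, a curve with infinite-dimensional
span. They found its entropy-distortion function, proved that a code
based on the Karhunen-Lo\`eve transform (KLT) is exponentially worse, and
observed that trained linear codes also fall far short. Subsequent work
has examined trained networks on other structured
sources~\cite{BWB,ZZSJ}.

Defeating the KLT does not show that nonlinearity is needed, since the
KLT can be a poor choice among linear transforms~\cite{EFZ}. Optimality
conditions are known for orthogonal transforms~\cite{AR}, but a linear
code may also be overcomplete, ill-conditioned, and redesigned for each
distortion level. The usual lower bounds for images with
edges~\cite{Donoho} measure the richness of an infinite-dimensional
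class, and so apply to nonlinear codes too. We know of no earlier
converse that separates nonlinear codes from all linear ones on a
manifold source.

We give such a converse, together with a construction showing when none
is possible. Let $H(\Delta)$ be the least entropy of any code with mean
squared error $\Delta$, and let $L(\Delta)$ be the least rate of a linear
transform code. Our results are as follows.\footnote{Logarithms are to
base two, and $h(\cdot)$ is the binary entropy function. Positive
constants $c$ and $C$ may change from line to line, and $\asymp$ denotes
equality up to such constants.}
\begin{itemize}
\item For a manifold in convex position, such as one contained in a
sphere, $L(\Delta)=H(\Delta)+O(1)$ (Theorem~\ref{thm:convex}). The
sawbridge is of this type, so it does not require nonlinear transforms.
\item For a $k$-dimensional analytic manifold that spans $\R^n$ and lies
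almost surely in the interior of its convex hull,
$L(\Delta)/H(\Delta)\to n/k$ (Theorem~\ref{thm:interior}). Here the
proposal of~\cite{WB} holds in an exact form.
\item For images of a disc with random position, radius, and contrast, at
resolution $N$ and distortion $N^{-s}$ with $s>4$, we have
$L=N^{1/2+o(1)}$ while $H=O(\log N)$ (Theorem~\ref{thm:disc}).
\end{itemize}
The reason is that a quantizer threshold applied to a linear functional
cuts off a half-space. At the boundary of the convex hull, a half-space
can isolate a small piece of the source, and such cuts are cheap. In the
interior, every cut has substantial probability on both sides.

Section~\ref{sec:codes} defines the sources and codes.
Section~\ref{sec:optimal} constructs near-optimal linear codes,
Section~\ref{sec:interior} proves the high-rate converse, and
Section~\ref{sec:images} treats images. The results concern the best
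codes of each kind, and we make no claim that training finds them.

\section{The Sources and Codes}
\label{sec:codes}

A \emph{source} is a bounded random element $X$ of a real separable
Hilbert space, with law $\mu$ and support $S$. As in~\cite{WB}, its
\emph{entropy-distortion function} $H(\Delta)$ is the infimum of
$H(f(X))$ over countably-valued maps $f$ for which
$E\|X-E[X|f(X)]\|^2\le\Delta$.

\begin{definition}
A \emph{linear transform code} consists of a vector $x_0$ and finitely
many analysis vectors $a_i$, nondecreasing quantizers $q_i:\R\to\Z$,
reconstruction maps $g_i:\Z\to\R$, and synthesis vectors $b_i$. It forms
\[
 Z_i=q_i(\ip{a_i}{X}),\qquad \hat X=x_0+\sum_i g_i(Z_i)\,b_i .
\]
Its \emph{rate} is $\sum_i H(Z_i)$ and its \emph{distortion} is
$E\|X-\hat X\|^2$. The code may be drawn at random, independently of $X$,
in which case its rate and distortion are averaged over the draw. We
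write $L(\Delta)$ for the infimum of the rate subject to distortion at
most $\Delta$.
\end{definition}

No relation between the $a_i$ and the $b_i$ is assumed, and their number
is unrestricted. Uniform, deadzone, and dithered quantizers are all
included. The definition does require that quantizer cells be intervals
and that the coefficients be coded separately, as in~\cite{WB}. Our
converses use both properties.

Let $B(x,r)$ denote the open ball of radius $r$ about $x$.

\begin{definition}
A source is \emph{$k$-regular} if $\mu(B(x,r))\asymp r^k$ for $x\in S$
and $0<r\le1$. It is in \emph{convex position} if there is a Lipschitz
map $a(\cdot)$ from $S$ to the Hilbert space such that
\begin{equation}
 \ip{a(x)}{x-y}\ge\|x-y\|^2\quad\text{for all }x,y\in S.
 \label{eq:convex}
\end{equation}
\end{definition}

A source on a sphere with center $z$ satisfies~\eqref{eq:convex} with
equality for $a(x)=2(x-z)$. Thus all constant-energy signals are in
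convex position. So are all binary images, which lie on a sphere centered
at the constant image $1/2$. The \emph{sawbridge},
\[
 X(t)=t-\mathbf{1}(t\ge U),\qquad t\in[0,1],\quad U\sim\unif[0,1],
\]
lies on a sphere centered at $t-1/2$. The squared distance between its
realizations at $U=u$ and $U=v$ is $|u-v|$, so it is $2$-regular.

\section{Optimal Compression}
\label{sec:optimal}

We begin with the benchmark, which is a standard estimate
(cf.~\cite{KD,RBK}).

\begin{lemma}
\label{lem:benchmark}
For a $k$-regular source, as $\Delta\to0$,
\[
 H(\Delta)=\frac k2\log\frac1\Delta+O(1),\qquad
 L(\Delta)\ge\frac k2\log\frac1\Delta-O(1).
\]
\end{lemma}

\begin{proof}
A maximal $\sqrt\Delta$-separated subset of $S$ has $O(\Delta^{-k/2})$
points, which gives the upper bound on $H(\Delta)$. Conversely, every
ball of radius $r$, wherever it is centered, has probability at most
$Cr^k$. A cell of probability $p$ therefore has half of its mass at
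distance at least $cp^{1/k}$ from its reproduction. By Jensen's
inequality, a code with cell probabilities $p_j$ and entropy $H$ has
distortion at least $c\sum_jp_j^{1+2/k}\ge c\,2^{-2H/k}$. This bound is
convex in $H$, so it holds for randomized codes too. Finally, the rate of
a linear code is at least the joint entropy of its indices.
\end{proof}

In convex position, linear codes meet the benchmark.

\begin{theorem}
\label{thm:convex}
For a $k$-regular source in convex position,
$L(\Delta)=H(\Delta)+O(1)$ as $\Delta\to0$.
\end{theorem}

We shall fill almost all of $S$ with small disjoint caps, as in Vitali's
covering theorem, and assign one binary coefficient to each cap. The
radii are chosen by the familiar averaging argument that keeps mass away
from the boundaries.

\begin{proof}
Let $\Lambda$ be the Lipschitz constant of $a(\cdot)$ and put
$\phi(x,y)=\ip{a(x)}{x-y}$. Since
$\phi(x,y)+\phi(y,x)=\ip{a(x)-a(y)}{x-y}$, we have
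\begin{equation}
 \|x-y\|^2\le\phi(x,y)\le\Lambda\|x-y\|^2\quad\text{on }S\times S.
 \label{eq:phi}
\end{equation}
Call $\{y\in S:\phi(x,y)<s\}$ the \emph{cap} with center $x$ and level
$s$. It is the intersection of $S$ with a half-space.

Let $\rho_\ell=\rho\theta^\ell$, where $\rho,\theta\le1/4$. Until
$\theta$ is fixed below, constants depend on neither $\rho$ nor $\theta$.
At stage $\ell=0,1,\ldots$, let $F_\ell$ be the set of points of $S$ at
distance at least $2\rho_\ell$ from all earlier caps. Choose a maximal
$4\rho_\ell$-separated subset $\mathcal N_\ell$ of $F_\ell$, which is
finite by regularity. Place a cap at each of its points, with a common
level $s_\ell\in[\rho_\ell^2,4\rho_\ell^2]$. By~\eqref{eq:phi}, the new
caps are disjoint from one another and from the earlier ones, and each
has probability at least $c\rho_\ell^k$. If $m_\ell$ is their total
probability, then
\begin{equation}
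 \mu(F_\ell)\le\sum_{x\in\mathcal N_\ell}\mu(B(x,4\rho_\ell))\le Cm_\ell .
 \label{eq:cover}
\end{equation}

To choose $s_\ell$, let $e_{\ell,j}$, for $j\ge1$, be the probability of
the set of points that lie outside the stage-$\ell$ caps but at distance
less than $2\rho_{\ell+j}$ from one of them. Let $y$ be such a point, and
let $z$ be a point within that distance in the cap centered at $x$. Then
$y\in B(x,4\rho_\ell)$ and
\[
 s_\ell\le\phi(x,y)=\phi(x,z)+\phi(z,y)+\ip{a(x)-a(z)}{z-y}
 \le s_\ell+8\Lambda\rho_\ell^2\theta^j .
\]
For fixed $x$ and $y$, a uniformly random $s_\ell$ satisfies these
inequalities with probability at most $3\Lambda\theta^j$.
By~\eqref{eq:cover}, there is therefore a level for which
$\sum_{j\ge1}\theta^{-j/2}e_{\ell,j}\le Cm_\ell$. We use this level.

Let $u_\ell\ge m_\ell$ be the probability left uncovered before stage
$\ell$. We have $\mu(F_\ell)\ge u_\ell-\sum_{j=1}^\ell e_{\ell-j,j}$, so
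for some $c_0\in(0,1)$,
\[
 u_{\ell+1}=u_\ell-m_\ell
 \le(1-c_0)u_\ell+C\sum_{j=1}^\ell\theta^{j/2}u_{\ell-j}.
\]
Fix $\theta$ so small that $C\sum_{j\ge1}(2\sqrt\theta)^j\le c_0/2$.
Induction then gives $u_\ell\le\alpha^\ell$ with $\alpha=1-c_0/2$. Stop
as soon as $u_\ell\le\rho^2$.

Take any $x_0\in S$. For the cap centered at $x$, use the analysis vector
$a(x)$, the two-level quantizer that indicates the cap, and the synthesis
vector $x-x_0$. Points in a cap are reproduced by its center and all
others by $x_0$, so the distortion is at most $(4+(\diam S)^2)\rho^2$.
Since $h(p)\le p\log(e/p)$, the rate is at most
\[
 \sum_\ell m_\ell\Big(k\log\frac1{\rho_\ell}+C\Big)
 \le k\log\frac1\rho+C\sum_\ell(\ell+1)\alpha^\ell .
\]
Taking $\rho\asymp\sqrt\Delta$ and applying Lemma~\ref{lem:benchmark}
completes the proof.
\end{proof}

For the sawbridge, a single stage suffices.

\begin{corollary}
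For the sawbridge and $0<\Delta<1/6$,
\[
 L(\Delta)\le\log\Big\lceil\frac1{6\Delta}\Big\rceil+\log e
 =H(\Delta)+\log e+o(1).
\]
\end{corollary}

\begin{proof}
The caps are intervals of values of $U$. Use $M=\lceil1/(6\Delta)\rceil$
equal intervals, take $x_0=0$, and let the synthesis vectors be the
conditional means. The rate is $Mh(1/M)\le\log M+\log e$. It is shown
in~\cite{WB} that the distortion is $1/(6M)$ and that
$H(\Delta)=\log(1/(6\Delta))+o(1)$.
\end{proof}

A two-level quantizer of a bounded variable is a uniform quantizer with a
large step and an offset. The gap observed for trained linear codes
in~\cite{WB} is therefore not forced by linearity or by separate entropy
coding.

\section{Compression of Interior Sources}
\label{sec:interior}

Our converses rest on Tukey's half-space depth~\cite{Tukey}.

\begin{definition}
The \emph{depth} of a point $x$ is $\inf_a\Pr(\ip aX\ge\ip ax)$.
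Coefficient $i$ of a deterministic linear code is \emph{active} on a set
$A$ if $q_i(\ip{a_i}{\cdot})$ is not constant on $A$.
\end{definition}

\begin{lemma}
\label{lem:depth}
Let $0<\delta\le1/2$. If every point of $A$ has depth at least $\delta$,
then $H(Z_i)\ge h(\delta)$ for every coefficient that is active on $A$.
\end{lemma}

\begin{proof}
Suppose that $x,x'\in A$ have indices $z<z'$. The event $\{Z_i\le z\}$
contains $\{\ip{a_i}X\le\ip{a_i}x\}$, and its complement contains
$\{\ip{a_i}X\ge\ip{a_i}{x'}\}$. Both have probability at least $\delta$.
\end{proof}

\begin{definition}
An \emph{analytic $(k,n)$-source} is one of the form $X=\gamma(U)$, where
$U\sim\unif[0,1]^k$, the map $\gamma$ is real-analytic on a neighborhood
of the cube, its derivative has rank $k$ on the cube, and the affine hull
of $S$ is $\R^n$.
\end{definition}

Such a map is locally bi-Lipschitz, so the source is $k$-regular by
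compactness.

\begin{theorem}
\label{thm:interior}
Let $X$ be an analytic $(k,n)$-source, and let $\beta$ be the probability
that it lies in the interior of the convex hull of $S$. Then
\[
 k+(n-k)\beta\le\liminf_{\Delta\to0}\frac{L(\Delta)}{\frac12\log\frac1\Delta}
 \le\limsup_{\Delta\to0}\frac{L(\Delta)}{\frac12\log\frac1\Delta}\le n .
\]
In particular, if $\beta=1$ then $L(\Delta)/H(\Delta)\to n/k$.
\end{theorem}

Thus when $\beta=1$, no linear code improves, to first order, on
quantizing the $n$ coordinates of $X$ directly. When $n>k$, linear codes
can be first-order optimal only if the source lies on the boundary of its
convex hull. We do not determine the limit for $0<\beta<1$, or for
boundary sources that violate~\eqref{eq:convex}.

The proof uses two estimates for the functions $f_w=\ip w\gamma$.

\begin{lemma}
\label{lem:sublevel}
There are $c,C,\kappa>0$ such that the following hold for every unit
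vector $w$ and every $0<t\le1$.
\begin{enumerate}
\item[(a)] $\Pr(\|\nabla f_w(U)\|<t)\le Ct^\kappa$.
\item[(b)] Suppose that a subcube of side $\rho\le ct$ contains a point
at which $\|\nabla f_w\|\ge t$. Then for all $s\in\R$ and $\zeta>0$, the
fraction of the subcube on which $|f_w-s|\le\zeta$ is at most
$C\zeta/(t\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w_0$ and a point $u_0$ of the cube. The function $f_{w_0}$ is
analytic and nonconstant, so $\partial_e^jf_{w_0}(u_0)\ne0$ for some
direction $e$ and some $j\ge1$. Hence $|\partial_e^jf_w|\ge c$ on a ball
about $u_0$ for all $w$ near $w_0$. If $j=1$, the event in (a) misses
this ball when $t$ is small. If $j\ge2$, we use the fact that
$|g^{(j-1)}|\ge c$ on an interval implies that $\{|g|\le t\}$ has measure
at most $C_j(t/c)^{1/(j-1)}$ there~\cite{CCW}. Apply this to
$g=\partial_ef_w$ on each chord of the ball parallel to $e$. A finite
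cover of the compact set of pairs $(w_0,u_0)$ gives (a).

For (b), the second derivatives of $f_w$ are uniformly bounded, so some
partial derivative has magnitude at least $t/(2\sqrt k)$ throughout the
subcube. Integrate along that coordinate first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Quantizing each coordinate with step $\sqrt{\Delta/n}$ gives the upper
bound.

For the lower bound, we first note that an interior point $x$ of the hull
has positive depth. Indeed, some ball $B(x,r)$ lies in the hull of
finitely many points $y_j\in S$, and every closed half-space containing
$x$ contains one of the balls $B(y_j,r)$. Let $A$ be the set of points of
depth at least $\delta$. It is closed, and
$\lim_{\delta\to0}\mu(A)\ge\beta$. Fix $\delta\le1/2$ and
$0<\epsilon<1/12$, and set
\[
 t=\Delta^{\epsilon},\qquad\zeta=\Delta^{1/2-\epsilon},\qquad
 \rho\asymp\Delta^{1/2-3\epsilon},\qquad\eta=\Delta^{1/2-6\epsilon},
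\]
with $1/\rho$ an integer. We claim that every deterministic linear code,
with distortion $D$ say, has rate at least
\begin{equation}
 \Big(k+(n-k)\mu(A)-\frac{nD}{\zeta^2}-o(1)\Big)\log\frac1\eta,
 \label{eq:claim}
\end{equation}
where $o(1)$ tends to zero with $\Delta$, uniformly over codes. This
bound is affine in $D$, so it extends to randomized codes. Since
$\Delta/\zeta^2\to0$, the theorem follows by letting $\Delta$, and then
$\epsilon$ and $\delta$, tend to zero.

To prove~\eqref{eq:claim}, we may assume that the rate is at most
$n\log(1/\eta)$. By Lemma~\ref{lem:depth}, the number $m$ of coefficients
that are active on $A$ is then $O(\log(1/\Delta))$. Rescale their
analysis vectors to have unit norm. Let $p_i$ be the probability mass
function of $Z_i$, so that the rate is the mean of
\[
 \ell=\sum_i\log\frac1{p_i(Z_i)} .
\]
Call a quantizer cell \emph{coarse} if its probability exceeds $\eta$ and
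\emph{fine} otherwise. For each set $I$ of fewer than $n$ active
coefficients, choose a unit vector $w_I$ orthogonal to $\{b_i:i\in I\}$.

Divide $[0,1]^k$ into subcubes of side $\rho$, and discard two kinds.
First, discard a subcube if, for some active $i$, the function $f_{a_i}$
takes on it a value that is an endpoint of a coarse cell. On such a
subcube, $f_{a_i}$ is within $C\rho$ of that endpoint. Applying
Lemma~\ref{lem:sublevel}(b) to a partition of side comparable to $t$
gives
\[
 \Pr\big(|f_{a_i}(U)-s|\le C\rho,\ \|\nabla f_{a_i}(U)\|\ge t\big)
 \le C\rho/t^2\quad\text{for all }s.
\]
Each quantizer has at most $2/\eta$ such endpoints, so the volume
discarded is at most $Cm(t^\kappa+\rho/(\eta t^2))=o(1)$. Second, discard
a subcube if $\|\nabla f_{w_I}\|<t$ throughout it for some $I$. This
removes volume at most $C(m+1)^{n-1}t^\kappa=o(1)$.

Consider a remaining subcube. The range of an active $f_{a_i}$ on it is
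an interval, which either lies in one coarse cell or meets only fine
cells. Let $I$ be the set of active coefficients of the latter kind. If
$|I|\ge n$, then $\ell\ge n\log(1/\eta)$ on the subcube. If $|I|<n$, then
all indices outside $I$ are constant on the part of the subcube that maps
into $A$, and hence so is $\ip{w_I}{\hat X}$. By
Lemma~\ref{lem:sublevel}(b), the event
$\{X\in A,\ \|X-\hat X\|\le\zeta\}$ then occupies a fraction at most
$C\zeta/(t\rho)=o(1)$ of the subcube. Markov's inequality now gives
\begin{equation}
 \Pr\big(X\in A,\ \ell<n\log(1/\eta)\big)\le D/\zeta^2+o(1).
 \label{eq:deep}
\end{equation}

Finally, $\prod_ip_i$ is a probability mass function, so at most
$\eta^{-k}$ index vectors have $\ell<k\log(1/\eta)$. The balls of radius
$\zeta$ about their reproductions have total probability at most
$C(\zeta/\eta)^k=o(1)$. Therefore
\begin{equation}
 \Pr\big(\ell<k\log(1/\eta)\big)\le D/\zeta^2+o(1).
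 \label{eq:all}
\end{equation}
Since
$E[\ell]/\log(1/\eta)\ge k\Pr(\ell\ge k\log(1/\eta))
+(n-k)\Pr(\ell\ge n\log(1/\eta))$,
the bounds~\eqref{eq:deep} and~\eqref{eq:all} imply~\eqref{eq:claim}.
\end{proof}

An arbitrarily small fluctuation in amplitude moves a source from the
setting of Theorem~\ref{thm:convex} to that of
Theorem~\ref{thm:interior}.

\begin{corollary}
Let $Y$ be a zero-mean analytic $(k,n)$-source with constant norm, and
let $R\sim\unif[1-\sigma,1]$ be independent of it, where $0<\sigma<1$.
Then $L(\Delta)/H(\Delta)$ tends to $1$ for $Y$ and to $n/(k+1)$ for
$RY$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:convex}. Since $Y$ is
orthogonal to its tangent vectors, $RY$ is an analytic $(k+1,n)$-source.
The mean $0$ is interior to the hull of the support of $Y$, because a
supporting hyperplane through it would contain $Y$ almost surely. Thus
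$RY$ is interior whenever $R<1$, and $\beta=1$.
\end{proof}

An example with $k=1$ is a uniform cyclic shift of a zero-mean
trigonometric polynomial with $n/2$ harmonics.

\section{Image Compression}
\label{sec:images}

Theorem~\ref{thm:interior} fixes the span and lets the distortion vanish.
We now let the resolution grow as the distortion falls, for a
two-dimensional counterpart of the sawbridge. Fix a smooth radial
function $\psi:\R^2\to[0,1]$ that equals one for $|\xi|\le1/2$ and zero
for $|\xi|\ge1$.

\begin{definition}
Let $U$ be uniform on the torus $\T^2=\R^2/\Z^2$, let
$V\sim\unif[1/8,1/4]$, and let $R\sim\unif[-1,1]$, all independent. Let
$Y_N\in L^2(\T^2)$ be the indicator of the disc with center $U$ and
radius $V$, passed through the filter with frequency response
$\psi(\xi/N)$. The \emph{disc at resolution $N$} is $X_N=RY_N$.
\end{definition}

\begin{theorem}
\label{thm:disc}
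There are constants $c,C>0$ such that the following hold for $X_N$.
\begin{enumerate}
\item[(a)] $H(\Delta)\le\frac72\log\frac1\Delta+C$ for all $N\ge2$ and
$\Delta\le1$.
\item[(b)] $L(\Delta)\ge c\sqrt N\log N$ for all $N\ge C$ and
$\Delta\le cN^{-4}$.
\item[(c)] For each fixed $s>0$, $L(N^{-s})\le N^{1/2+o(1)}$ as
$N\to\infty$.
\end{enumerate}
\end{theorem}

The converse uses the fact that a linear functional of a disc, viewed as
a function of its center and radius, behaves like a solution of the wave
equation and so cannot be concentrated on a small set. Write
$\jb\xi=1+|\xi|$. The Strichartz inequality~\cite{Strichartz}, in its
local-in-time form on the torus~\cite{MSS}, states that
\begin{equation}
 \Big\|\sum_{\xi\in\Z^2}\alpha_\xi e^{2\pi i(\xi\cdot u\pm v|\xi|)}
 \Big\|_{L^6(\T^2\times[0,1])}
 \le C\Big(\sum_\xi\jb\xi|\alpha_\xi|^2\Big)^{1/2}.
 \label{eq:strichartz}
\end{equation}
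The Fourier transform of the centered disc of radius $v$ is
$m_v(\xi)=vJ_1(2\pi v|\xi|)/|\xi|$. The standard expansion of the Bessel
function~\cite[Ch.~VIII]{Stein} gives, uniformly in $v\in[1/8,1/4]$,
\begin{equation}
 m_v(\xi)=\frac{\sqrt v}{\pi|\xi|^{3/2}}
 \cos\Big(2\pi v|\xi|-\frac{3\pi}4\Big)+O(|\xi|^{-5/2}),\qquad|\xi|\ge1 .
 \label{eq:bessel}
\end{equation}
It also gives $m_v(\xi)=\sum_\pm e^{\pm2\pi iv|\xi|}\omega_\pm(v,\xi)$
away from the origin, where the $\xi$-derivatives of $\omega_\pm$ of each
order $j\ge0$ are $O(|\xi|^{-3/2-j})$.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
(a) The filter is a contraction, so two realizations have squared
distance at most $C(|R-R'|^2+|U-U'|+|V-V'|)$. A grid of
$C\Delta^{-7/2}$ parameter values therefore provides a codebook.

(b) By~\eqref{eq:bessel}, $|m_v(\xi)|\le C\jb\xi^{-3/2}$ and
$E[m_V(\xi)^2]\asymp\jb\xi^{-3}$ for $\xi\in\Z^2$. For the finitely many
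small $\xi$, the latter holds because $m_v(\xi)$ is a nonzero analytic
function of $v$. Fix any $a$ and write
\[
 F=\ip a{Y_N}=\sum_{|\xi|\le N}\alpha_\xi m_V(\xi)e^{2\pi i\xi\cdot U},
 \qquad\sigma^2=E[F^2]\asymp\sum_\xi|\alpha_\xi|^2\jb\xi^{-3}.
\]
By Cauchy--Schwarz, $|F|\le C_1N\sigma$ for all parameter values. Next,
substitute~\eqref{eq:bessel} into $F$. The remainders and the term
$\xi=0$ contribute at most
$C\sum|\alpha_\xi|\jb\xi^{-5/2}\le C\sigma\sqrt{\log N}$. The main terms
are bounded by~\eqref{eq:strichartz}, with coefficients
$\alpha_\xi|\xi|^{-3/2}$. Hence $(E[F^6])^{1/6}\le C\sqrt N\sigma$, and
H\"older's inequality gives
\[
 \tfrac34\sigma^2\le E\big[F^2\,\mathbf 1(|F|\ge\sigma/2)\big]
 \le CN\sigma^2\Pr(|F|\ge\sigma/2)^{2/3}.
\]
Since $R$ is independent of $F$, it follows that
$\Pr(RF\ge\sigma/4)\ge\delta:=cN^{-3/2}$. This is also true if
$\sigma=0$.

Let $A$ be the set of realizations with $|R|\le r:=1/(4C_1N)$. Every
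$x\in A$ has $\ip ax\le\sigma/4$. As $a$ was arbitrary, every point of
$A$ has depth at least $\delta$.

The event $|R|\le r$ has probability $r$. Conditioned on it, the
covariance of $X_N$ has eigenvalues
$(r^2/3)\psi(\xi/N)^2E[m_V(\xi)^2]$. For some $n\asymp N^2$, at least
$2n$ of these exceed $cr^2N^{-3}$. If at most $n$ coefficients are active
on $A$, then the reproductions of $A$ lie in an affine space of dimension
at most $n$. By the optimality of principal components, the distortion is
then at least $r\cdot n\cdot cr^2N^{-3}\ge c_1N^{-4}$. A randomized code
with distortion at most $c_1N^{-4}/2$ must therefore have more than $n$
active coefficients with probability at least $1/2$. By
Lemma~\ref{lem:depth}, its rate is at least
$nh(\delta)/2\ge c\sqrt N\log N$.

(c) We use periodic curvelets~\cite{CD}, sampled by the wrapping method
of~\cite{CDDY}. Take the usual parabolic partition $\sum_\nu W_\nu^2=1$
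of the frequency plane into smooth windows. One window is supported near
the origin. For each $j\ge0$ there are $O(2^{j/2})$ others, each
associated with a unit vector $e$ and supported where
$\xi\cdot e\asymp2^j$ and $|\xi\cdot e^\perp|\le C2^{j/2}$. Their
derivatives are uniformly bounded in the rescaled coordinates
$(2^{-j}\xi\cdot e,\,2^{-j/2}\xi\cdot e^\perp)$.

Suppose that $|e_1|\ge|e_2|$, and otherwise exchange the axes. Vertical
sections of the support then have length $O(2^{j/2})$. Thus for suitable
integers $M_1\asymp2^j$ and $M_2\asymp2^{j/2}$, the integer points of the
support are distinct modulo $M_1\Z\times M_2\Z$. Let $G_\nu$ be the
$M_1\times M_2$ grid in $\T^2$. For the central window, use a
sufficiently fine fixed grid. Define
\[
 \varphi_{\nu,z}(t)=|G_\nu|^{-1/2}\sum_{\xi\in\Z^2}
 W_\nu(\xi)e^{2\pi i\xi\cdot(t-z)},\qquad z\in G_\nu .
\]
Orthogonality of characters gives
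$\sum_z|\ip f{\varphi_{\nu,z}}|^2=\sum_\xi W_\nu(\xi)^2|\hat f(\xi)|^2$.
The real and imaginary parts of these functions therefore form a Parseval
frame. Only $O(\sqrt N)$ windows, carrying $O(N^2)$ frame elements, meet
$\{|\xi|\le N\}$. Use those elements for both analysis and synthesis, and
round each coefficient to the nearest multiple of $cN^{-1-s/2}$. The
distortion is at most $N^{-s}$.

It remains to count the nonzero indices. The central window contributes
$O(1)$. For any other window, Poisson summation gives
\[
 \ip{Y_N}{\varphi_{\nu,z}}=|G_\nu|^{-1/2}\sum_{l\in\Z^2}K_\nu(z-U+l),
\]
where $K_\nu$ is the inverse Fourier transform of
$W_\nu(\xi)\psi(\xi/N)m_V(\xi)$. On the window, which has area
$O(2^{3j/2})$, the functions $|\xi|-\xi\cdot e$, $\psi(\xi/N)$, and
$2^{3j/2}\omega_\pm$ have bounded derivatives in the rescaled
coordinates. Integration by parts thus yields, for every $T$,
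\[
 |K_\nu(x)|\le C_T\sum_\pm
 \big(1+2^j|x\cdot e\pm V|+2^{j/2}|x\cdot e^\perp|\big)^{-T}.
\]
Fix $\epsilon>0$, and take $T$ and then $N$ large. A coefficient rounds
to zero unless some $z-U+l$ lies in one of the two rectangles
\[
 |x\cdot e\pm V|\le N^\epsilon2^{-j},\qquad
 |x\cdot e^\perp|\le N^\epsilon2^{-j/2}.
\]
Each rectangle meets $O(N^\epsilon)$ rows of the grid, in
$O(N^\epsilon)$ points per row. Hence every realization has
$O(N^{1/2+2\epsilon})$ nonzero indices.

Each index takes at most $Q=N^{O(1)}$ values. With $p_i=\Pr(Z_i\ne0)$ and
$P=\sum_ip_i=O(N^{1/2+2\epsilon})$, concavity bounds the rate by
\[
 \sum_ip_i\log\frac{eQ}{p_i}\le P\log\frac{CN^2Q}{P}
 =O(N^{1/2+2\epsilon}\log N).\qedhere
\]
\end{proof}

If the amount of blur is itself random, the exponential gap appears for a
single source as $\Delta\to0$.

\begin{corollary}
Let $J$ be independent of $(U,V,R)$, with $\Pr(J=j)=6/(\pi j)^2$ for
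$j\ge1$. For the source $X_{2^J}$,
\[
 H(\Delta)\le\frac72\log\frac1\Delta+O(1)
 \qquad\text{and}\qquad L(\Delta)\ge\Delta^{-1/8+o(1)}.
\]
\end{corollary}

\begin{proof}
The variable $J$ has finite entropy and is almost surely determined by
the Fourier support of the image. The first claim thus follows from
Theorem~\ref{thm:disc}(a). Conditioned on $J=j$, a linear code with
distortion $\Delta$ has distortion at most $Cj^2\Delta$. Choose the
largest $j$ for which this is at most $c\,2^{-4j}$, so that
$2^j=\Delta^{-1/4+o(1)}$. Since
$H(Z_i)\ge\Pr(J=j)H(Z_i|J=j)$, Theorem~\ref{thm:disc}(b) shows that the
rate is at least $c\,2^{j/2}/j$.
\end{proof}

\end{document}
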